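\documentclass[aip,amsmath,amssymb,reprint]{revtex4-1}
\usepackage{bm}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\kV}{k_{\text{VSC}}}
\newcommand{\kb}{k_{\text{bare}}}
\newcommand{\gP}{\gamma_{\text{P}}}
\newcommand{\gc}{\gamma_{\text{c}}}
\newcommand{\req}{\rho_{\text{eq}}}

\begin{document}
\title{Limits on the effects of cavity leakage and vibrational dissipation
in thermally activated polariton chemistry for any number of molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under vibrational strong coupling (VSC), a lossy optical cavity can change a
thermally activated reaction by helping the reactive vibration to thermalize.
This mechanism has been demonstrated for a few molecules, whereas experiments
involve $10^{6}$ or more per cavity mode. Here, we derive bounds that hold for
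every number $N$ of molecules and every coupling strength. We describe electron
transfer by a quantum master equation that retains all excitation manifolds and
all coherences among polaritons and dark states. We prove that the rate constant
under VSC lies between the bare one and the one obtained by adding the
\emph{single-molecule} Purcell rate to the vibrational decay rate. The relative
change is thus at most the single-molecule cooperativity, for any reaction
network, disorder, and number $M$ of cavity modes, and this limit cannot be
lowered. A second bound, proportional to $M/N$, is independent of the coupling
strength and the cavity loss. A closed-form solution for arbitrary $N$ shows
that fast reverse reactive transitions, a proposed route to many-molecule
catalysis, stop being effective once $N$ exceeds the ratio of the Rabi splitting
to the vibrational decay rate. We also prove the cooperativity bound for
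classical adiabatic reactions under the full Pauli-Fierz Hamiltonian, where it
limits suppression as well as enhancement.
\end{abstract}
\maketitle

\section{Introduction}

When $N$ molecular vibrations exchange energy with a mode of an optical cavity
more rapidly than they lose it, the system is under vibrational strong coupling
(VSC). Its normal modes are two polaritons and $N-1$ dark modes. The polaritons
are separated by the Rabi splitting $\Omega=2g\sqrt{N}$, which can be large even
though the coupling $g$ of each molecule is minute. Experiments with
$N\sim10^{6}$--$10^{12}$ report that VSC alters the rates of thermally activated
reactions,\cite{Thomas2016,Thomas2019,Ahn2023} although some of the effects have
not been reproduced.\cite{Imperatore2021,Wiesehan2021} Transition-state theory
does not account for these reports.\cite{Campos2023}

Du, Campos-Gonzalez-Angulo, and Yuen-Zhou\cite{Du2021} identified a mechanism
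that lies outside that theory. If reactive transitions compete with internal
thermalization, cavity leakage can change the reaction by accelerating the
thermalization. They showed this in simulations of electron transfer with $N=2$
and at most one excitation. For large $N$ they gave a scaling argument, according
to which the effect survives if the polaritons greatly lower the activation
energy\cite{Campos2019} or if reverse reactive transitions are about $N$ times
faster than vibrational decay.

Cavity-assisted thermalization has since been found in quantum simulations of
adiabatic reactions\cite{Lindoy2023} and interpreted with golden-rule
theories.\cite{Ying2024} Its fate at large $N$ has been approached from several
sides. Du and Yuen-Zhou\cite{Du2022} obtained a rate increase of about 50\% from
disordered dark states, which showed little dependence on $N$ for $8\le N\le32$.
They estimated that their kinetic model fails for $N>72$, where the dark states
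are no longer resolved. Classical trajectories show collective resonant effects
in finite ensembles,\cite{Sun2023} while Pollak-Grabert-H\"anggi theory for one
reactive molecule among harmonic spectators gives an effect that fades with
$N$.\cite{Du2023} Lindoy, Mandal, and Reichman\cite{Lindoy2024} combined
few-molecule simulations with a mean-field treatment of $N\to\infty$, and for two
models found no change of the equilibrium rate in that limit. Recent numerically
exact studies treat small numbers of molecules,\cite{Ke2026,Vinther2026} and
recent rigorous bounds concern individual golden-rule
transitions.\cite{Ohata2026} The leakage mechanism is therefore widely expected
to vanish under collective VSC.\cite{Campos2023} To our knowledge, however, no
bound on the overall rate has been established at finite $N$. Perturbation theory
does not supply one, because the collective coupling exceeds the decay rates.

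Here, we derive such bounds. They allow all $N$ molecules to react, and they
involve no expansion in the coupling, no mean-field factorization, and no
truncation of the number of excitations. We first show that the cavity can do no
more to the rate constant than a single-molecule Purcell rate would, and then
that its effect is $O(M/N)$ for $M$ cavity modes, however strong the coupling is.
Next, we solve the reaction behind the large-$N$ argument of
Ref.~\onlinecite{Du2021}, which shows that the bounds are tight and corrects that
argument. Finally, we treat classical adiabatic reactions. Our main tool is a
known variational principle for nonreversible Markov
processes.\cite{Komorowski2012,Huang2021} The new ingredients are estimates of
the light-matter term in that principle which do not grow with $N$. All
derivations are given in the appendices.

\section{Theory}

\subsection{Hamiltonian}

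Consider $N$ molecules, each with one high-frequency vibrational mode, and $M$
cavity modes. The configuration $\bm{\phi}=(\phi_{1},\dots,\phi_{N})$ lists the
reactive species of all molecules and takes finitely many values. It may also
contain other classical labels, such as discretized positions and orientations.
For a given configuration, the vibrational and cavity modes are governed by
\begin{align}
H/\hbar&=\sum_{i=1}^{N}\omega_{i}(\bm{\phi})a_{i}^{\dagger}a_{i}
+\sum_{m=1}^{M}\omega_{\text{c},m}c_{m}^{\dagger}c_{m}\nonumber\\
&\quad+\sum_{i,m}\left[g_{im}(\bm{\phi})a_{i}^{\dagger}c_{m}+\text{h.c.}\right].
\label{eq:H}
\end{align}
The operator $a_{i}$ is defined relative to the equilibrium geometry of species
$\phi_{i}$. The frequencies and couplings are arbitrary, so Eq.~(\ref{eq:H})
includes detuning, disorder, species that couple unequally to the cavity, and
inert molecules such as a strongly coupled solvent.

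\subsection{\label{sec:model}Kinetic model}

An observable $Y$ evolves according to $dY/dt=\cL Y$, where $\cL=\cA+\cS$ and
\begin{align}
\cA Y&=(i/\hbar)[H,Y],\nonumber\\
\cS Y&=\sum_{J}\left(J^{\dagger}YJ-\tfrac{1}{2}\{J^{\dagger}J,Y\}\right).
\label{eq:L}
\end{align}
The jump operators $J$ describe three types of processes.

Loss and gain are generated by $\sqrt{\gamma(\bar{n}+1)}\,a_{i}$ and
$\sqrt{\gamma\bar{n}}\,a_{i}^{\dagger}$, and by the same operators with $c_{m}$
and $\kappa_{m}$ in place of $a_{i}$ and $\gamma$. The decay rates $\gamma$ and
$\kappa_{m}$ are positive. The occupation
$\bar{n}=(e^{\beta\hbar\omega_{\text{v}}}-1)^{-1}$, with $\beta=1/k_{B}T$, is
evaluated at the central vibrational frequency $\omega_{\text{v}}$.

Pure dephasing, at a rate $\gamma_{*}\ge0$, is generated by
$\sqrt{\gamma_{*}/2}\,|n\rangle\langle n|$ for every level $n$ of every molecule.
It causes relaxation among polaritons and dark states. We write
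$\Gamma=\gamma+\gamma_{*}$ for the homogeneous linewidth.

Reactive transitions are generated by operators of the form
\begin{equation}
J=|\bm{\phi}'\rangle\langle\bm{\phi}|\otimes
\sum_{\mathbf{n}}j(\mathbf{n})|\mathbf{n}+\bm{\nu}\rangle\langle\mathbf{n}|,
\label{eq:J}
\end{equation}
where $\mathbf{n}$ lists vibrational quantum numbers, $\bm{\nu}$ is a fixed
shift, and the labels need only refer to the molecules that take part. For
electron transfer, $|j(\mathbf{n})|^{2}$ is the Marcus-Levich-Jortner (MLJ)
rate.\cite{Jortner1976} Any other network, including bimolecular steps, is
allowed if it connects the configurations, has bounded total rates, and obeys
detailed balance. To state the last condition, let $\req$ be the product of the
equilibrium distribution $\pi(\bm{\phi})$ and a thermal state of occupation
$\bar{n}$ for every mode. Each $J$ must satisfy
\begin{equation}
\req J=e^{-\beta\Delta E_{J}}J\req
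\label{eq:db}
\end{equation}
for some $\Delta E_{J}$, and its reverse
$\bar{J}=e^{\beta\Delta E_{J}/2}J^{\dagger}$ must also be a jump operator. Then
$\req$ is stationary for all couplings.

The model takes the baths to be spectrally flat across the polariton splitting.
It thus leaves out polaritonic changes of activation energies and isolates the
dissipative mechanism, which dominates the simulations of
Ref.~\onlinecite{Du2021}. Up to these frequency-dependent factors, the kinetic
model of that work is recovered by setting $N=2$, keeping at most one excitation,
and discarding coherences between eigenmodes. We take none of these three steps.

Rate constants are defined, as usual, through equilibrium
fluctuations.\cite{Chandler1978} Let
$\langle X,Y\rangle=\text{Tr}(\req X^{\dagger}Y)$, and let $f(\bm{\phi})$ be any
nonzero real function of mean zero, such as the deviation of the number of
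product molecules from equilibrium. We set
\begin{equation}
k=\frac{\langle f,f\rangle}{\tau},\qquad
\tau=\int_{0}^{\infty}\langle f,e^{t\cL}f\rangle\,dt.
\label{eq:k}
\end{equation}
For first-order kinetics, $k$ is the sum of the forward and backward rate
constants, whose ratio is fixed by $\pi$. We denote Eq.~(\ref{eq:k}) by $\kV$ in
the cavity and by $\kb(\gamma)$ when all $g_{im}=0$. The value obtained by
thermally averaging the reactive transitions, i.e., by assuming internal
equilibrium, is $k_{\text{eq}}$.

\section{\label{sec:results}Results}

We first compare the ensemble with a single molecule. Define the single-molecule
Purcell rate and cooperativity by
\begin{equation}
\gP=\max_{i,\bm{\phi}}\sum_{m=1}^{M}
\frac{4|g_{im}(\bm{\phi})|^{2}}{\kappa_{m}+\Gamma},
\qquad C=\frac{\gP}{\gamma}.
\label{eq:C}
\end{equation}
Neither contains a sum over molecules. For sets $\mathcal{X}$ and $\mathcal{Y}$
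of configurations, let $p(\mathcal{Y},t|\mathcal{X})$ be the probability of
$\mathcal{Y}$ at time $t$ when the initial state is $\req$ conditioned on
$\mathcal{X}$.

\textbf{Result 1} (Appendix~\ref{app:one}). \emph{For every $N$, $M$, Hamiltonian
(\ref{eq:H}), reaction network, and $f$,}
\begin{equation}
\kb(\gamma)\le\kV\le\kb(\gamma+\gP),
\label{eq:sandwich}
\end{equation}
\emph{and}
\begin{equation}
\kb(\gamma+\gP)\le\min\{(1+C)\kb(\gamma),\,k_{\text{eq}}\}.
\label{eq:cap}
\end{equation}
\emph{Moreover, at all times $t\ge0$,}
\begin{equation}
\left|p_{\text{VSC}}(\mathcal{Y},t|\mathcal{X})
-p_{\text{bare}}(\mathcal{Y},t|\mathcal{X})\right|
\le\frac{C}{2}\sqrt{\frac{\pi(\mathcal{Y})}{\pi(\mathcal{X})}}.
\label{eq:time}
\end{equation}

In Ref.~\onlinecite{Du2021}, a Purcell rate arises as an approximation for weak
coupling. Equation~(\ref{eq:sandwich}) shows that it is a strict upper limit at
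any coupling: adding molecules can bring the system into VSC, but it cannot raise
the rate constant past that limit. The inequalities
$\kb\le\kV\le k_{\text{eq}}$ also establish, for all networks and all $N$, the
numerical finding\cite{Du2021} that cavity-induced dissipation has no effect when
the bare reaction is already at internal equilibrium.

The lower bound does not forbid slower formation of a downstream product, as in
the third reaction of Ref.~\onlinecite{Du2021}, because that population is not an
autocorrelation function. Equation~(\ref{eq:time}) limits such changes in both
directions. For $\mathcal{Y}=\mathcal{X}$, it says that the population curve of a
molecule prepared as reactant never moves by more than $C/2$, however slow or
exothermic the reaction is. The same holds for the probability that an ensemble
prepared as pure reactant contains only reactant at time $t$.

Since $C$ grows with the coupling, one might still hope to compensate for large
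$N$ with a better cavity. The second result excludes this. Suppose that the
molecules react independently, meaning that $\pi$ is a product and that each
reactive transition involves one molecule. Suppose also that $\omega_{i}$ and
$g_{im}$ do not depend on $\bm{\phi}$, as in
Refs.~\onlinecite{Du2021,Du2022}. The reactive molecules share one network, any
others are inert, and $f=\sum_{i}f_{1}(\phi_{i})$ is summed over the reactive
ones. Let $K$ bound the total rate of reactive transitions out of any state of
one molecule, and put
\begin{equation}
\Lambda=\Gamma+6K.
\end{equation}
Divide the molecules into groups within which the frequencies differ by at most
$w$. Restrict each coupling vector $(g_{1m},\dots,g_{Nm})$ to each group, and let
the $N\times N$ matrix $Q$ be the orthogonal projector onto the span of the
resulting vectors. Then $Q_{ii}$ is the bright fraction of vibration $i$. Let
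$\ell$ be its average over the reactive molecules.

\textbf{Result 2} (Appendix~\ref{app:two}). \emph{Under these conditions,}
\begin{equation}
0\le1-\frac{\kb}{\kV}\le
\frac{4K}{\gamma^{2}}\left(\Lambda+\frac{3w^{2}}{2\Gamma}\right)\ell.
\label{eq:ell}
\end{equation}
\emph{If all molecules are reactive and their frequencies lie in an interval of
width $W$, then}
\begin{equation}
1-\frac{\kb}{\kV}\le\frac{M}{N}\,\frac{4K}{\gamma^{2}}
\left(\Lambda+W\sqrt{6\Lambda/\Gamma}\right).
\label{eq:MN}
\end{equation}

The cavity enters Eq.~(\ref{eq:MN}) only through the number of its modes. The
effect vanishes as $N/M\to\infty$ whether $\Omega$ or $g$ is held fixed, and
whatever the detunings and losses are. Equation~(\ref{eq:ell}) also covers the
setting of dark-state catalysis,\cite{Du2022} which has one reactive molecule,
one cavity mode, and equal couplings. There $\ell=1/N_{w}$, where $N_{w}$ counts
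the vibrations within $w/2$ of the reactive one. For a fixed distribution of
frequencies, $N_{w}$ grows in proportion to $N$. The plateau found for $N\le32$
must therefore give way to a decay at least as fast as $1/N$.

To see how tight the bounds are, we next solve the reaction on which the
large-$N$ argument of Ref.~\onlinecite{Du2021} is based. One molecule passes from
the vibrational ground state of the reactant to the first excited state of the
product at rate $k_{f}$, and returns at rate $k_{r}$. The other $N-1$ molecules
are spectators. All couple with strength $g$ to one resonant mode with decay rate
$\kappa$, and $\gamma_{*}=0$. As in that argument, thermal gain is neglected,
i.e., $\bar{n}\to0$ at fixed $k_{f}$ and $k_{r}$.

\textbf{Result 3} (Appendix~\ref{app:three}). \emph{For all $N$, $g$, $\kappa$,
and $k_{r}$,}
\begin{equation}
\kV=k_{f}\frac{\gamma+\gc}{\gamma+\gc+k_{r}},
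\label{eq:exact}
\end{equation}
\emph{where, with $\Omega_{1}=2g$ and $\Omega_{\text{s}}=2g\sqrt{N-1}$,}
\begin{align}
\gc&=\frac{\Omega_{1}^{2}}{\kappa+\gamma+k_{r}+\min_{\theta}\Phi(\theta)},
\label{eq:gc}\\
\Phi(\theta)&=\frac{(\Omega_{1}-\Omega_{\text{s}}\theta)^{2}}{\kappa}
+\frac{(\Omega_{\text{s}}-\Omega_{1}\theta)^{2}}{2\gamma+k_{r}}\nonumber\\
&\quad+\left(\kappa+\gamma+\Omega_{\text{s}}^{2}/\gamma\right)\theta^{2}.
\label{eq:Phi}
\end{align}
\emph{If $N\ge2$ and $\kappa\ge2\gamma$, then for every $k_{r}$,}
\begin{equation}
\frac{\kV}{\kb}-1\le\frac{\Omega}{2\gamma\sqrt{N(N-1)}}.
\label{eq:ceiling}
\end{equation}

As a check, for $N=2$ and $g\to\infty$, Eq.~(\ref{eq:exact}) becomes
\begin{equation*}
\frac{\kV}{k_{f}}=\frac{1}{2}\,\frac{\gamma}{\gamma+k_{r}/2}
+\frac{1}{2}\,\frac{(\kappa+\gamma)/2}{(\kappa+\gamma)/2+k_{r}/4},
\end{equation*}
which is the sum over dark and polaritonic channels expected from an eigenstate
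description. For $N\to\infty$ at fixed $\Omega$,
\begin{equation}
N\gc\to\frac{\Omega^{2}}{\kappa+\gamma+k_{r}+\Omega^{2}/(2\gamma+k_{r})}.
\label{eq:largeN}
\end{equation}

Three limits are of interest. First, fix any $N$ and $C$, and let
$\kappa\gg k_{r}\gg(1+NC)\gamma$. Then $\Phi(0)\ll\kappa$, so $\gc\to\gP$ and
$\kV/\kb\to1+C$. The factor $1+C$ in Result~1 is thus optimal for every $N$.
Second, let $\Omega\to\infty$ in Eq.~(\ref{eq:largeN}), with
$k_{f}\le k_{r}=K\ll\gamma$. The relative change is $2K/N\gamma$, which is half
of the bound (\ref{eq:ell}). Third, Eq.~(\ref{eq:largeN}) with
$k_{r}=\Omega\gg\kappa,\gamma$ saturates Eq.~(\ref{eq:ceiling}).

Finally, we show that the cooperativity bound is not a consequence of harmonic
vibrations, the rotating-wave approximation, or a common thermal factor. Consider
classical molecules with any number of mass-weighted coordinates $\mathbf{r}_{i}$
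and the Pauli-Fierz Hamiltonian
\begin{align}
H&=\sum_{i}\left[\tfrac{1}{2}\mathbf{p}_{i}^{2}+V_{i}(\mathbf{r}_{i})\right]
+\tfrac{1}{2}\sum_{m}\left(\Pi_{m}^{2}+E_{m}^{2}\right),\nonumber\\
E_{m}&=\omega_{\text{c},m}q_{m}+\sum_{i}\mu_{im}(\mathbf{r}_{i}).
\label{eq:PF}
\end{align}
Here $q_{m}$ and $\Pi_{m}$ are the cavity coordinate and momentum, and $\mu_{im}$
is the dipole function multiplied by its coupling constant. Counterrotating terms
and the dipole self-energy are included. Langevin friction, with the
corresponding thermal noise, acts on each $\mathbf{p}_{i}$ at rate $\gamma$ and
on each electric field $E_{m}$ at rate $\kappa_{m}$ (Ohmic loss). The $V_{i}$ are
smooth confining potentials with any barriers, and the $\mu_{im}$ are smooth with
bounded gradients. So that the rates are well defined, we assume that
fluctuations decay exponentially in mean square with and without the cavity. The
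decay constants do not enter the result.

\textbf{Result 4} (Appendix~\ref{app:four}). \emph{Define $k$ by the classical
form of Eq.~(\ref{eq:k}), with $f=\sum_{i}f_{i}(\mathbf{r}_{i})$. For every $N$
and $M$,}
\begin{equation}
\left|\frac{\kb}{\kV}-1\right|\le C_{\text{cl}}\equiv
\sup_{i,\mathbf{r}}\sum_{m}
\frac{|\nabla\mu_{im}(\mathbf{r})|^{2}}{\kappa_{m}\gamma}.
\label{eq:classical}
\end{equation}

For a resonant harmonic mode, $|\nabla\mu|=2g$, so
$C_{\text{cl}}=4g^{2}/\kappa\gamma$ is again the single-molecule cooperativity.
The bound holds on both sides of the Kramers turnover, and it limits suppression
as well as enhancement. A ``molecule'' may be a solute together with its
solvation shell. Models that couple one reaction coordinate directly to all $N$
solvent vibrations\cite{Mandal2022} can show a collective effect because the
whole ensemble then counts as one molecule in Eq.~(\ref{eq:classical}).

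\section{Connection to experiments}

If $M$ modes, each with Rabi splitting $\Omega$ and decay rate $\kappa$, are
shared evenly by $N$ molecules, then
\begin{equation}
C=\frac{M}{N}\,\frac{\Omega^{2}}{\gamma(\kappa+\Gamma)}.
\end{equation}
We evaluate the bounds for the parameters of Ref.~\onlinecite{Du2021}:
$\hbar\Omega=120$ cm$^{-1}$ ($\Omega=22.6$ ps$^{-1}$), $\kappa=1$ ps$^{-1}$,
$\gamma=0.01$ ps$^{-1}$, and $T=298$ K. The zero-frequency limit of the Ohmic
bath used there, of strength $\eta=0.001$, gives
$\gamma_{*}=2\pi\eta k_{B}T/\hbar=0.245$ ps$^{-1}$. Hence
$C\approx4.1\times10^{4}M/N$. No reaction network can have its rate constant
changed by more than 4.1\% at $N/M=10^{6}$, or by more than $4.1\times10^{-8}$ in
relative terms at $N/M=10^{12}$. Doubling a rate constant requires
$N/M\lesssim4\times10^{4}$.

For a specific reaction, Result~2 can be much stronger. The first reaction of
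Ref.~\onlinecite{Du2021} has an MLJ prefactor of $0.734$ ps$^{-1}$, and its
largest activation factor over all vibronic channels is $e^{-3.09}$. Since the
Franck-Condon weights sum to one, we may take $K=0.034$ ps$^{-1}$. For identical
molecules, Eq.~(\ref{eq:MN}) gives $1-\kb/\kV\le630\,M/N$, which is below 0.07\%
at $N/M=10^{6}$.

We can now revisit the proposal that fast reverse transitions preserve the effect
at large $N$. With unchanged activation energies, the criterion of
Ref.~\onlinecite{Du2021} is $1/N\gtrsim\gamma/(k_{r}+\gamma)$, which can be met
at any $N$ by raising $k_{r}$. Equation~(\ref{eq:largeN}) agrees with it as long
as $k_{r}\gg\gamma$ and the last term of the denominator dominates, for then
$\gc\approx k_{r}/N$. However, the reverse transition also broadens the hot
product. Once $k_{r}$ exceeds $\Omega$, the product reverts before its excitation
can reach the cavity, and $\gc$ decreases again. By Eq.~(\ref{eq:ceiling}), the
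criterion must be supplemented with
\begin{equation}
N\lesssim\Omega/2\gamma.
\end{equation}
The right side is about $10^{3}$ for the above parameters, far below the
experimental range.

These conclusions have limits. Results~1--3 concern Markovian, spectrally flat
baths and incoherent reactive transitions, and Result~4 concerns classical nuclei
with Markovian friction. They do not address quantum changes of activation
energies,\cite{Campos2019} coherent tunneling, vibrational coherence that extends
over many molecules outside the cavity, or cavity-induced changes of electronic
polarization\cite{Sidler2024} and dispersion forces.\cite{Fiechter2026} Also,
when a macroscopic number of molecules starts far from chemical equilibrium, the
prefactor in Eq.~(\ref{eq:time}) for $\mathcal{Y}\ne\mathcal{X}$ can grow
exponentially with $N$. We have not obtained a useful bound on the full time
course in that case. We do not expect one without further assumptions, since an
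exothermic reaction can sustain a population inversion, as in a chemical
laser.\cite{Kasper1965} Collective effects for explicitly nonequilibrium
preparations were also reported in Ref.~\onlinecite{Lindoy2024}.

\section{Conclusions}

We have determined how much cavity leakage and vibrational dissipation can change
a thermal rate constant when any number of molecules share a cavity. In the
quantum kinetic model, the cavity does at most what a single-molecule Purcell
rate would do. The resulting factor $1+C$ is optimal, and a bound of the same
form holds for classical adiabatic reactions. For independently reacting
molecules, the effect is $O(M/N)$ uniformly in the coupling strength and the
cavity loss. Neither disordered dark states nor fast reverse transitions evade
these limits. For the parameters considered here, a sizable change in a rate
constant at experimental values of $N/M$ must therefore come from physics outside
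these models. The dissipative mechanism is better sought in small resonators,
where the single-molecule cooperativity can approach one.

\section*{Data Availability}

No data were generated. All new numerical values are direct evaluations of the
stated formulas.

\appendix

\section{\label{app:space}Space of observables}

We work in the Hilbert space of operators that are diagonal in $\bm{\phi}$ and
conserve the total number of quanta, with $\|Y\|^{2}=\langle Y,Y\rangle$. These
operators commute with $\req$, and the space is invariant under $\cA$ and $\cS$.
We call an observable \emph{classical} if it is a function of $\bm{\phi}$ and
$\mathbf{n}$ only. The classical observables are invariant under $\cS$, which
generates the bare kinetics on them.

Because $[H,\req]=0$, the operator $\cA$ is anti-Hermitian. Equation
(\ref{eq:db}) holds for all three types of jumps and gives
$\langle X,J^{\dagger}YJ\rangle=\langle\bar{J}^{\dagger}X\bar{J},Y\rangle$. Since
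$J^{\dagger}J$ commutes with $\req$, it follows that $\cS$ is Hermitian. Define
$\cE(X,Y)=-\langle X,\cS Y\rangle$ and $\cE(Y)=\cE(Y,Y)$. The equilibrium average
of the identity
$\cS(Y^{\dagger}Y)-(\cS Y)^{\dagger}Y-Y^{\dagger}\cS Y
=\sum_{J}[J,Y]^{\dagger}[J,Y]$ is
\begin{equation}
\cE(Y)=\tfrac{1}{2}\sum_{J}\|[J,Y]\|^{2}.
\label{eq:dirichlet}
\end{equation}
This holds separately for any family of jumps that is closed under reversal. If
such a family has $\sum_{J}J^{\dagger}J\le K$, then
$\sum_{J}\|JY\|^{2}\le K\|Y\|^{2}$. The same bound holds for
$\sum_{J}\|YJ\|^{2}$, because
$J\req J^{\dagger}=\req\bar{J}^{\dagger}\bar{J}$. The contribution of the family
to $\cE$ therefore satisfies
\begin{equation}
0\le\cE_{\text{family}}(Y)\le2K\|Y\|^{2}.
\label{eq:2K}
\end{equation}

We next recall a standard basis for damped
oscillators.\cite{Cipriani2000,Prosen2010} Let $b_{j}$ run over all $N+M$ modes,
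write $H=\hbar\sum_{jk}h_{jk}b_{j}^{\dagger}b_{k}$, and define
\begin{equation*}
G(\bm{\xi})=\exp\sum_{j}\left[\xi_{j}b_{j}^{\dagger}-\xi_{j}^{*}b_{j}
+(\bar{n}+\tfrac{1}{2})|\xi_{j}|^{2}\right].
\end{equation*}
The thermal average of a product of displacement operators gives
\begin{equation*}
\langle G(\bm{\xi}),G(\bm{\zeta})\rangle
=\exp\left[(\bar{n}+1)\bm{\xi}^{*}\!\cdot\bm{\zeta}
+\bar{n}\,\bm{\xi}\cdot\bm{\zeta}^{*}\right].
\end{equation*}
Hence the coefficients of $\prod_{j}\xi_{j}^{p_{j}}(\xi_{j}^{*})^{q_{j}}$ in $G$
are orthogonal. Those with $\sum_{j}p_{j}=\sum_{j}q_{j}$, multiplied by functions
of $\bm{\phi}$, span our space. We say that such an element has $p_{j}+q_{j}$
\emph{letters} of mode $j$, since its leading monomial contains
$(b_{j}^{\dagger})^{p_{j}}b_{j}^{q_{j}}$. After normalization, we regard the
elements as Fock states, with bosonic operators $\alpha_{j}$ and
$\tilde{\alpha}_{j}$ that lower $p_{j}$ and $q_{j}$. Let
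$\cN_{j}=\alpha_{j}^{\dagger}\alpha_{j}
+\tilde{\alpha}_{j}^{\dagger}\tilde{\alpha}_{j}$, and let $\cN=\sum_{i}\cN_{i}$
count the molecular letters. Classical observables are those with $p_{i}=q_{i}$
for every molecule and no cavity letters.

Hamiltonian evolution maps $G(\bm{\xi})$ to $G(e^{iht}\bm{\xi})$, so
\begin{equation}
\cA=i\sum_{jk}\left(h_{jk}\alpha_{j}^{\dagger}\alpha_{k}
-h_{jk}^{*}\tilde{\alpha}_{j}^{\dagger}\tilde{\alpha}_{k}\right).
\label{eq:A}
\end{equation}
Loss and gain multiply $\xi_{i}$ by $e^{-\gamma t/2}$ and $\xi_{m}$ by
$e^{-\kappa_{m}t/2}$. Dephasing damps an element at rate $\gamma_{*}/2$ for each
\emph{unbalanced} molecule, i.e., one with $p_{i}\ne q_{i}$. Thus
$-\cS=\cD-\cS_{\text{r}}$, where $\cS_{\text{r}}\le0$ is the reactive part and
\begin{equation}
\cD=\frac{\gamma}{2}\cN+\sum_{m}\frac{\kappa_{m}}{2}\cN_{m}
+\frac{\gamma_{*}}{2}\sum_{i}(1-\delta_{p_{i}q_{i}}).
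\label{eq:D}
\end{equation}

Both $\cA$ and $\cD$ conserve the total number of letters and are bounded by a
multiple of it, while $\cS_{\text{r}}$ is bounded by Eq.~(\ref{eq:2K}). Therefore
$\cS$ and $\cL$ generate contraction semigroups and share the domain of that
number operator. The spectrum of $\cS$ is discrete, and its kernel consists of
the constants because the network is connected. So $\cS$ has a gap, and $\cS$ and
$\cL$ are invertible on observables of mean zero.

Finally, define $\|Z\|_{-}^{2}=\sup_{Y}|\langle Y,Z\rangle|^{2}/\cE(Y)$, where
$Y$ is nonconstant. Since $-\cS\ge\cD$, the Cauchy-Schwarz inequality gives
\begin{equation}
\|Z\|_{-}^{2}\le\langle Z,\cD^{-1}Z\rangle
\label{eq:minus}
\end{equation}
whenever every component of $Z$ has at least one letter.

\section{\label{app:one}Single-molecule bound}

We begin with the known variational
inequalities,\cite{Komorowski2012,Huang2021,Duncan2016} whose short proofs carry
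over to the quantum setting. Let $x=(-\cL)^{-1}f$ and $u=(-\cS)^{-1}f$. The
integral in Eq.~(\ref{eq:k}) is $\tau=\langle f,x\rangle=\cE(x)$ under VSC and
$\tau_{0}=\langle f,u\rangle=\cE(u)$ in the bare case. From
$\tau=\cE(u,x)\le\sqrt{\tau_{0}\tau}$ we obtain $\tau\le\tau_{0}$, which is the
lower bound in Eq.~(\ref{eq:sandwich}).

For any trial observable $v$, we have
$\langle v,f\rangle=\cE(v,x)+\langle\cA v,x\rangle$ and
$\text{Re}\langle\cA v,v\rangle=0$. Hence
\begin{align*}
&2\,\text{Re}\langle v,f\rangle-\cE(v)\\
&\qquad=\tau-\cE(x-v)+2\,\text{Re}\langle\cA v,x-v\rangle.
\end{align*}
The last two terms sum to at most $\|\cA v\|_{-}^{2}$, so
\begin{equation}
\tau\ge2\,\text{Re}\langle v,f\rangle-\cE(v)-\|\cA v\|_{-}^{2}.
\label{eq:var}
\end{equation}

We now derive the central estimate. Let $U$ be classical. In Eq.~(\ref{eq:A}),
the diagonal elements of $h$ do not contribute because $p_{i}=q_{i}$, and the
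terms that remove a cavity letter vanish. What remains is
\begin{equation}
\cA U=i\sum_{i,m}\left(g_{im}^{*}\alpha_{m}^{\dagger}\alpha_{i}
-g_{im}\tilde{\alpha}_{m}^{\dagger}\tilde{\alpha}_{i}\right)U.
\label{eq:AU}
\end{equation}
Each term has one cavity letter, so $\cA U$ is orthogonal to all classical
observables. The $2NM$ terms are also orthogonal to one another: the cavity letter
identifies $m$ and the type of term, and $i$ is the only unbalanced molecule.
This orthogonality is the reason why no collective factor appears. The terms
remain orthogonal under $\cD$. In term $(i,m)$, molecule $i$ has an odd number of
letters, so $\cD\ge(\kappa_{m}+\Gamma)/2$ there. Equation~(\ref{eq:minus}) gives
\begin{equation}
\|\cA U\|_{-}^{2}\le\sum_{i,m}
\frac{2\langle U,|g_{im}|^{2}\cN_{i}U\rangle}{\kappa_{m}+\Gamma}
\le\frac{\gP}{2}\langle U,\cN U\rangle\le C\cE(U).
\label{eq:key}
\end{equation}

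On classical observables, $\cE'(U)=\cE(U)+(\gP/2)\langle U,\cN U\rangle$ is the
form of the bare system with decay rate $\gamma+\gP$. By Eqs.~(\ref{eq:var}) and
(\ref{eq:key}),
\begin{equation}
\tau\ge\max_{U\,\text{classical}}
\left[2\,\text{Re}\langle U,f\rangle-\cE'(U)\right]=\tau_{0}(\gamma+\gP).
\label{eq:max}
\end{equation}
This is the upper bound in Eq.~(\ref{eq:sandwich}). Since $\cE'\le(1+C)\cE$, the
maximum is at least $\tau_{0}(\gamma)/(1+C)$. It is also at least the maximum over
functions of $\bm{\phi}$ alone, on which $\cE'$ is the form of the thermally
averaged kinetics. These two observations prove Eq.~(\ref{eq:cap}).

For the time dependence, let $f$ and $f'$ be any functions of $\bm{\phi}$. Put
$u_{s}=e^{s\cS}f$ and $y_{s}=e^{s\cL}f-u_{s}$, so that
$\dot{y}_{s}=\cL y_{s}+\cA u_{s}$ and $y_{0}=0$. By Eq.~(\ref{eq:key}),
\begin{align*}
\frac{d}{ds}\|y_{s}\|^{2}
&\le-2\cE(y_{s})+2\sqrt{C\cE(u_{s})\cE(y_{s})}\\
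&\le-\cE(y_{s})+C\cE(u_{s}).
\end{align*}
Since $\int_{0}^{\infty}\cE(u_{s})ds\le\|f\|^{2}/2$, we obtain
$\int_{0}^{\infty}\cE(y_{s})ds\le C\|f\|^{2}/2$. Now let
$u_{s}'=e^{(t-s)\cS}f'$. Using $\langle u_{s}',\cA u_{s}\rangle=0$, we find
$d\langle u_{s}',y_{s}\rangle/ds=-\langle\cA u_{s}',y_{s}\rangle$. Therefore
\begin{equation*}
|\langle f',y_{t}\rangle|\le\int_{0}^{t}\sqrt{C\cE(u_{s}')\cE(y_{s})}\,ds
\le\frac{C}{2}\|f'\|\|f\|.
\end{equation*}
Taking $f'$ and $f$ to be the indicator functions of $\mathcal{X}$ and
$\mathcal{Y}$, and dividing by $\pi(\mathcal{X})$, gives Eq.~(\ref{eq:time}).

\section{\label{app:two}Coupling-independent bound}

The idea is to remove from the bare solution $u$ the part that the cavity can
see. Since $-\cS u=f$, Eq.~(\ref{eq:var}) can be written as
\begin{equation}
\tau_{0}-\tau\le\cE(u-v)+\|\cA v\|_{-}^{2}.
\label{eq:var2}
\end{equation}
For independent molecules, $u=\sum_{i}u_{i}$ and $\tau_{0}=\sum_{i}\cE(u_{i})$,
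where $u_{i}$ is a classical observable of reactive molecule $i$.

For a matrix $O$ on the $2N$-dimensional space of molecular letters, let $d(O)$
be the corresponding one-body operator built from $\alpha_{i}$ and
$\tilde{\alpha}_{i}$. With $\hat{Q}=Q\oplus Q^{*}$, the operator
$\cN_{\text{b}}=d(\hat{Q})$ counts bright letters and commutes with $\cN$. Let
$u^{(n)}$ be the component of $u$ with $n$ bright letters. We choose
$v=u^{(0)}$ and set $Y=u-v$.

Between classical observables, only the diagonal of $\hat{Q}$ contributes, since
the other elements unbalance two molecules. In addition,
$\langle\cN_{j}u_{j},\cN_{i}u_{i}\rangle=0$ for $i\ne j$. As
$\cN_{\text{b}}\ge1$ on $Y$, it follows that
\begin{equation}
\langle Y,\cN Y\rangle\le\langle\cN u,\cN_{\text{b}}u\rangle
=\sum_{i}Q_{ii}\|\cN_{i}u_{i}\|^{2}\equiv\Xi.
\label{eq:Xi}
\end{equation}

We first bound $\cE(Y)$. There are no cavity letters, so Eq.~(\ref{eq:D}) gives
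$\langle Y,\cD Y\rangle\le\Gamma\Xi/2$. For the reactive part, let $P_{j}$ be the
projector that averages over the equilibrium state of molecule $j$, and let
$P_{j}^{\text{el}}$ average over $\phi_{j}$ only. The jumps of molecule $j$
commute with $P_{j}Y$. By Eqs.~(\ref{eq:dirichlet}) and (\ref{eq:2K}), they
contribute at most $2K\|(1-P_{j})Y\|^{2}$. Now $P_{j}$ is the product of
$P_{j}^{\text{el}}$ and the projector onto $\cN_{j}=0$, so
$1-P_{j}\le(1-P_{j}^{\text{el}})+\cN_{j}$. Also, $Y$ is a sum of terms that each
depend on at most one of the independent variables $\phi_{j}$, whence
$\sum_{j}\|(1-P_{j}^{\text{el}})Y\|^{2}\le\|Y\|^{2}$. Finally, $\cN\ge2$ on $Y$,
because the total number of letters is even. The reactive part is thus at most
$2K\langle Y,(1+\cN)Y\rangle\le3K\Xi$, and
\begin{equation}
\cE(Y)\le\Lambda\Xi/2.
\label{eq:EY}
\end{equation}

We next bound $\|\cA v\|_{-}$. Every light-matter term in Eq.~(\ref{eq:A})
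removes a bright letter or a cavity letter, and $v$ has neither. The couplings
therefore drop out exactly. Write $\omega_{i}$ as the central frequency of its
group plus $\delta_{i}$, where $|\delta_{i}|\le w/2$. The sum of $p_{i}-q_{i}$
over a group annihilates $u$ and commutes with $\cN_{\text{b}}$, so the central
frequencies drop out as well. Hence $\cA v=i\,d(\hat{\delta})v$, where
$\hat{\delta}=\delta\oplus(-\delta)$ and $\delta=\text{diag}(\delta_{i})$.

The part of $d(\hat{\delta})$ that raises $\cN_{\text{b}}$ is $B=d(O)$, with
$O=\hat{Q}\hat{\delta}(1-\hat{Q})$, and the part that lowers it is $B^{\dagger}$.
We project the identity $d(\hat{\delta})u=0$ onto $\cN_{\text{b}}=0$ and use it
to eliminate the part that conserves $\cN_{\text{b}}$. This yields the orthogonal
decomposition
\begin{equation*}
d(\hat{\delta})v=Bv-B^{\dagger}u^{(1)}.
\end{equation*}
For any $X$ without bright letters,
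\begin{equation*}
\|BX\|^{2}=\langle X,d(O^{\dagger}O)X\rangle
\le\tfrac{1}{4}w^{2}\langle X,\cN X\rangle.
\end{equation*}
Taking adjoints at fixed $\cN$ gives
$\|B^{\dagger}u^{(1)}\|^{2}\le\frac{1}{4}w^{2}\langle u^{(1)},\cN u^{(1)}\rangle
\le\frac{1}{4}w^{2}\Xi$. For the other term, note that $d(O^{\dagger}O)$ is
nonnegative and conserves $\cN_{\text{b}}$. Moreover, for a unit coordinate
vector $\mathbf{e}_{i}$,
\begin{equation*}
|Q\delta(1-Q)\mathbf{e}_{i}|\le|\delta_{i}||Q\mathbf{e}_{i}|
+|Q\delta Q\mathbf{e}_{i}|\le w\sqrt{Q_{ii}}.
\end{equation*}
Consequently,
\begin{align*}
\|Bv\|^{2}&\le\langle u,d(O^{\dagger}O)u\rangle\\
&\le w^{2}\sum_{i}Q_{ii}\langle u_{i},\cN_{i}u_{i}\rangle
\le\tfrac{1}{2}w^{2}\Xi,
\end{align*}
where the last step uses that $\cN_{i}$ is even on $u_{i}$. Every component of
$d(\hat{\delta})v$ has an unbalanced molecule, and hence at least two, so
$\cD\ge\Gamma$ on it. Equation~(\ref{eq:minus}) then gives
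\begin{equation}
\|\cA v\|_{-}^{2}\le\frac{3w^{2}}{4\Gamma}\,\Xi.
\label{eq:Av}
\end{equation}

It remains to bound $\Xi$. The bare equation for molecule $i$ is
$(\gamma/2)\cN_{i}u_{i}=f_{1}(\phi_{i})+\cS_{\text{r}}u_{i}$. Since $f_{1}$ has
no letters, the inner product with $\cN_{i}u_{i}$ gives
$(\gamma/2)\|\cN_{i}u_{i}\|\le\|\cS_{\text{r}}u_{i}\|$. By Eq.~(\ref{eq:2K}),
$0\le-\cS_{\text{r}}\le2K$ on observables of one molecule, so
$\|\cS_{\text{r}}u_{i}\|^{2}\le2K\cE(u_{i})$. As all $\cE(u_{i})$ are equal,
\begin{equation}
\Xi\le8K\ell\tau_{0}/\gamma^{2}.
\label{eq:Xibound}
\end{equation}
Inserting Eqs.~(\ref{eq:EY})--(\ref{eq:Xibound}) into Eq.~(\ref{eq:var2}), and
using $\tau/\tau_{0}=\kb/\kV$, proves Eq.~(\ref{eq:ell}).

To obtain Eq.~(\ref{eq:MN}), divide the frequency interval into $n$ equal parts.
Then $w=W/n$ and $\ell=\text{Tr}\,Q/N\le nM/N$. Let $n$ be the smallest positive
integer that is at least $W\sqrt{3/(2\Gamma\Lambda)}$. For this choice,
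\begin{equation*}
n\Lambda+\frac{3W^{2}}{2\Gamma n}\le\Lambda+W\sqrt{6\Lambda/\Gamma}.
\end{equation*}

\section{\label{app:three}Solvable reaction}

Without thermal gain, the reactant waits for a mean time $1/k_{f}$ and then turns
into product with one vibrational quantum. Until this quantum is lost or the
reaction is reversed, it is shared by the reactive mode, the cavity, and the
symmetric combination of the spectators. We write the three amplitudes as $x$,
$-iy$, and $-z$. They obey
\begin{align*}
2\dot{x}&=-(\gamma+k_{r})x-\Omega_{1}y,\\
2\dot{y}&=\Omega_{1}x-\kappa y-\Omega_{\text{s}}z,\\
2\dot{z}&=\Omega_{\text{s}}y-\gamma z,
\end{align*}
with $x(0)=1$ and $y(0)=z(0)=0$. Let $I_{xy}=\int_{0}^{\infty}xy\,dt$, and
similarly for the other products. The probability of reversal is $k_{r}I_{xx}$.
In this limit, $1/k$ in Eq.~(\ref{eq:k}) is the mean total time spent as
reactant, so $\kV=k_{f}(1-k_{r}I_{xx})$.

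Integrating the time derivatives of the six products gives
\begin{subequations}
\begin{align}
1&=(\gamma+k_{r})I_{xx}+\Omega_{1}I_{xy},\label{eq:xx}\\
\kappa I_{yy}&=\Omega_{1}I_{xy}-\Omega_{\text{s}}I_{yz},\label{eq:yy}\\
\gamma I_{zz}&=\Omega_{\text{s}}I_{yz},\\
(2\gamma+k_{r})I_{xz}&=\Omega_{\text{s}}I_{xy}-\Omega_{1}I_{yz},\label{eq:xz}\\
(\kappa+\gamma)I_{yz}&=\Omega_{1}I_{xz}+\Omega_{\text{s}}(I_{yy}-I_{zz}),
\label{eq:yz}\\
(\kappa+\gamma+k_{r})I_{xy}&=\Omega_{1}(I_{xx}-I_{yy})-\Omega_{\text{s}}I_{xz}.
\label{eq:xy}
\end{align}
\end{subequations}
With $\gc=\Omega_{1}I_{xy}/I_{xx}$, Eq.~(\ref{eq:xx}) yields
Eq.~(\ref{eq:exact}). Because $\Omega_{1}I_{xy}=\kappa I_{yy}+\gamma I_{zz}>0$,
we may define $\theta=I_{yz}/I_{xy}$. We eliminate $I_{yy}$, $I_{zz}$, and
$I_{xz}$ with Eqs.~(\ref{eq:yy})--(\ref{eq:xz}). Equation~(\ref{eq:yz}) then
becomes $\Phi'(\theta)=0$, and Eq.~(\ref{eq:xy}) becomes
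\begin{equation*}
\Omega_{1}I_{xx}/I_{xy}=\kappa+\gamma+k_{r}+\Phi(\theta)
-\tfrac{1}{2}\theta\Phi'(\theta).
\end{equation*}
As $\Phi$ is a convex quadratic, this proves Eq.~(\ref{eq:gc}).

For $N\ge2$, keep only the second term of $\Phi$ and the term
$\Omega_{\text{s}}^{2}\theta^{2}/\gamma$. The minimum of their sum is
$\Omega_{\text{s}}^{2}/\Theta$, where
$\Theta=2\gamma+k_{r}+\gamma/(N-1)$. If $\kappa\ge2\gamma$, then
$\kappa+\gamma+k_{r}\ge\Theta$, and the denominator of Eq.~(\ref{eq:gc}) is at
least $\Theta+\Omega_{\text{s}}^{2}/\Theta\ge2\Omega_{\text{s}}$. Thus
$\gc\le g/\sqrt{N-1}$. Equation~(\ref{eq:ceiling}) follows from
\begin{equation*}
\frac{\kV}{\kb}-1=\frac{\gc}{\gamma}\,\frac{k_{r}}{\gamma+\gc+k_{r}}
\le\frac{\gc}{\gamma}.
\end{equation*}

\section{\label{app:four}Adiabatic reactions}

We use $E_{m}$ instead of $q_{m}$ as a variable. The Boltzmann distribution of
Eq.~(\ref{eq:PF}) is then a product over molecules and cavity modes, and it does
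not depend on the coupling. Let $\langle\cdot,\cdot\rangle$ be the associated
inner product. The generator of the Langevin dynamics is $\cL=\cL_{0}+\cA$, with
\begin{align*}
\cL_{0}&=\sum_{i}\left(\mathbf{p}_{i}\cdot\nabla_{\mathbf{r}_{i}}
-\nabla V_{i}\cdot\nabla_{\mathbf{p}_{i}}\right)\\
&\quad+\gamma\sum_{i}\left(\beta^{-1}\nabla_{\mathbf{p}_{i}}^{2}
-\mathbf{p}_{i}\cdot\nabla_{\mathbf{p}_{i}}\right)\\
&\quad+\sum_{m}\omega_{\text{c},m}
\left(\Pi_{m}\partial_{E_{m}}-E_{m}\partial_{\Pi_{m}}\right)\\
&\quad+\sum_{m}\kappa_{m}
\left(\beta^{-1}\partial_{E_{m}}^{2}-E_{m}\partial_{E_{m}}\right),\\
\cA&=\sum_{i,m}\nabla\mu_{im}\cdot
\left(\mathbf{p}_{i}\partial_{E_{m}}-E_{m}\nabla_{\mathbf{p}_{i}}\right).
\end{align*}
The operator $\cA$ and the first and third lines of $\cL_{0}$ are antisymmetric.
Hence $\cE(Y)=-\langle Y,\cL Y\rangle$ is the same with and without the coupling:
\begin{equation*}
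\beta\cE(Y)=\gamma\sum_{i}\|\nabla_{\mathbf{p}_{i}}Y\|^{2}
+\sum_{m}\kappa_{m}\|\partial_{E_{m}}Y\|^{2}.
\end{equation*}

The bare solution $u=(-\cL_{0})^{-1}f$ is a sum of single-molecule functions
$u_{i}$, and $\cE(u)=\langle f,u\rangle=\tau_{0}$. Write
\begin{equation*}
\sum_{i}\nabla\mu_{im}\cdot\nabla_{\mathbf{p}_{i}}u_{i}=z_{m}+Z_{m},
\end{equation*}
where $z_{m}$ is the equilibrium mean. Then $\cA u=-F-\sum_{m}z_{m}E_{m}$, with
$F=\sum_{m}E_{m}Z_{m}$. The molecules are independent at equilibrium, so their
variances add, and
\begin{equation*}
\sum_{m}\frac{\|Z_{m}\|^{2}}{\beta\kappa_{m}}
\le C_{\text{cl}}\frac{\gamma}{\beta}\sum_{i}\|\nabla_{\mathbf{p}_{i}}u_{i}\|^{2}
=C_{\text{cl}}\tau_{0}.
\end{equation*}
Gaussian integration by parts gives
$\langle Y,F\rangle=\beta^{-1}\sum_{m}\langle\partial_{E_{m}}Y,Z_{m}\rangle$, and
therefore
\begin{equation}
|\langle Y,F\rangle|^{2}\le C_{\text{cl}}\tau_{0}\,\cE(Y).
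\label{eq:F}
\end{equation}

The means $z_{m}$ can be of order $N$, but they can be removed exactly because
$\cL\Pi_{m}=-\omega_{\text{c},m}E_{m}$. The function
$v=u-\sum_{m}z_{m}\Pi_{m}/\omega_{\text{c},m}$ satisfies $-\cL v=f+F$. We repeat
the construction for the adjoint $\cL^{\dagger}=\cL_{0}^{\dagger}-\cA$, starting
from $u'=(-\cL_{0}^{\dagger})^{-1}f$, for which $\cE(u')=\tau_{0}$ as well. This
gives $-\cL^{\dagger}v'=f-F'$, where $v'$ does not depend on the $E_{m}$ and $F'$
also obeys Eq.~(\ref{eq:F}).

Let $y=(-\cL)^{-1}F$, so that $(-\cL)^{-1}f=v-y$. We have
$\langle f,v\rangle=\tau_{0}$, and $\langle v',F\rangle=0$ because $F$ is odd in
the fields. Consequently,
\begin{equation*}
\tau=\tau_{0}-\langle-\cL^{\dagger}v'+F',y\rangle=\tau_{0}-\langle F',y\rangle.
\end{equation*}
Since $\cE(y)=\langle y,F\rangle$, Eq.~(\ref{eq:F}) implies
$\cE(y)\le C_{\text{cl}}\tau_{0}$. Applying it once more, to $F'$, gives
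$|\tau-\tau_{0}|\le C_{\text{cl}}\tau_{0}$, which is Eq.~(\ref{eq:classical}).

\end{document}
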